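\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathbb Y}
\newcommand{\ex}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\La}{\varLambda}
\newcommand{\gs}[1]{\bm g^{(#1)}}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{\sf A short proof of the stability of ordered phases\\ in electron-phonon systems}
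\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miyao's theorem on the low-temperature phases of lattice electrons coupled to Holstein phonons. Each oscillator is recorded by one binary variable, and the fermionic signs are factorized by counting inversions. A single stability estimate, proved here, then controls free energies, correlations, ground states and periodic states. No result of Pirogov--Sinai theory is assumed. Apart from textbook facts, we use only the convergence criterion for the cluster expansion.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Electrons that repel each other strongly on neighbouring sites can arrange their charge in a staggered pattern, called a charge density wave. For the extended Hubbard model without hopping, this was established by Borgs, J\k{e}drzejewski and Koteck\'y \cite{BJK}. Borgs and Koteck\'y \cite{BK} showed that the order survives a small hopping term. Their proof uses the quantum version \cite{BKU,DFF} of the theory of Pirogov and Sinai \cite{PS}.

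Phonons add an infinite-dimensional Hilbert space at every site. For special electron-phonon models, charge order follows from reflection positivity \cite{MP,M16}. The recent expansions of Rens \cite{Rens} concern hopping that is small compared with the temperature, and do not address ordering. The general low-temperature result is due to Miyao \cite{M}, who extended the theorems of \cite{BKU,BK} to the Holstein coupling. His proof builds a contour model and estimates its activities with Gaussian correlation functions, treating contours that wind in the time direction separately. The conclusions are then obtained by following the arguments of \cite{BKU,BK}. We know of no other proof.

\subsection{Overview of results}

We prove all eight assertions of the main theorem of \cite{M}, including the parts that \cite{M} takes from \cite{BKU,BK}. The statement is Theorem \ref{Main}. In a few places the formulation in \cite{M} needs a qualification; these are listed in Remark \ref{Compare}. Four observations make the proof short.

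\begin{enumerate}
\item The heat kernel of an oscillator is positive, and hopping only inserts phases into it. Every space-time cell therefore has Hilbert--Schmidt norm at most $2$. This bound and its derivative are all that we need about phonons, for winding and non-winding contours alike.
\item The fermionic sign is the parity of a number of inversions. The inversions between two different contours are even in number.
\item The central estimate of Pirogov--Sinai theory follows by removing one cell at a time. The usual auxiliary contour model is not needed.
\item That estimate tolerates changes of the activities at the boundary and at two marked cells. It thus covers observables, boundary conditions and ground states at once. No contour model at $\beta=\infty$ is constructed.
\end{enumerate}

The framework is not new. Space-time contours come from \cite{BKU,DFF}, and sign factorization was proved in \cite{DFF,BK}. The splitting of an oscillator into the vacuum and its complement appears in \cite{M}. Domination of kernels is the idea of the diamagnetic inequality \cite{Simon}. Truncated activities are due to Zahradn\'ik \cite{Z}, their use for complex weights and on tori to Borgs and Imbrie \cite{BI}, and smooth cutoffs to Borgs and Koteck\'y \cite{BK95}. The ground state vectors $\ex^{-sH}|\gs\ell\ra$ are used as in \cite{BK,M}. Appendix \ref{AppGeo} adapts an argument of Tim\'ar \cite{Timar}.

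\subsection{Organization}

Section \ref{Sec2} states the theorem. Section \ref{Sec3} derives the contour model, and Section \ref{Sec4} bounds its activities. Section \ref{Sec5} proves the stability estimate and the theorem. The appendices contain two elementary lemmas.

\section{Basic setup and main theorem}\label{Sec2}

\subsection{Definition of the model}

Let $d\ge2$ and $\La=[-L,L-1]^d\cap\Z^d$. Distances in $\Z^d$ refer to the maximum norm. Each site $x$ carries two electron \emph{modes} $(x,\sigma)$, $\sigma=\uparrow,\downarrow$, and one oscillator, with $N_x=b_x^*b_x$ and $q_x=(b_x+b_x^*)/\sqrt2$.

A \emph{word} is a product of \emph{letters} $c_{x,\sigma}$, $c^*_{x,\sigma}$. Let $\mathcal A$ be the set of nonempty normally ordered words of even length without repeated letters, ordered so that $\mathcal A$ is closed under the adjoint $A\mapsto A^*$. The \emph{support} of $A$ is a smallest connected set containing the sites of $A$. It is chosen inside their bounding box, in a translation covariant way, and with $\supp A^*=\supp A$. We write $|A|=|\supp A|$.

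Consider electrons with a classical interaction and a perturbation $\lambda\sum t_AA$, coupled to the phonons by $g\sum_x\hat n_x(b_x+b_x^*)$. The Lang--Firsov transformation \cite{LF} brings the Hamiltonian to the form
\begin{equation}\label{Ham}
H=\sum_x\bigl(\varPhi_x(\hat{\bm n})+\omega_0N_x\bigr)+\lambda\sum_{A\in\mathcal A}t_A\,A\otimes\prod_x\ex^{-\im\alpha u_{A,x}q_x},\qquad\alpha=\frac{\sqrt2\,g}{\omega_0}.
\end{equation}
Here $u_{A,x}\in[-2,2]$ is the number of creation letters minus the number of annihilation letters of $A$ at $x$. The real function $\varPhi_x$ is the effective potential, called $\varPhi_{{\rm eff},x}$ in \cite{M}. As in \cite{M}, the theorem concerns \eqref{Ham}. The quantities $\varPhi_x$ and $t_A$ depend on a parameter $\nu$ in an open set $\mathscr U$ of a Euclidean space, and $g$ is one coordinate of $\nu$.

\subsection{Basic assumptions}

We are given integers $p,R_0\ge1$ and electron configurations $\gs1,\dots,\gs r$. Put $U(x)=\{y:\|x-y\|\le R_0\}$. The site $x$ is \emph{excited} in a configuration $\bm n$ if $\bm n$ agrees with no $\gs m$ on $U(x)$.

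\begin{description}
\item[(A.1)] $\varPhi_x(\bm n)$ depends only on $\bm n|_{U(x)}$. The potential and the $\gs m$ are $p\Z^d$-periodic, and $\varPhi_x(\gs m)=e_m(\nu)$ for all $x$. Distinct $\gs m$ differ in every cube of $R_0^d$ sites.
\item[(A.2)] There is $\gamma_{\rm e}>0$ such that $\varPhi_x(\bm n)\ge\min_me_m+\gamma_{\rm e}$ whenever $x$ is excited.
\item[(A.3)] $\varPhi_x(\bm n)$ is $C^1$ in $\nu$, with partial derivatives bounded by $C_0$.
\item[(A.4)] The $t_A$ are translation invariant and $C^1$ in $\nu$, and $t_{A^*}=\overline{t_A}$. With $\hat t_A=|t_A|+\sum_i|\partial t_A/\partial\nu_i|$, the norm
\[
\|\bm t\|_\gamma=\sup_{\nu\in\mathscr U}\sum_{A:\,0\in\supp A}\hat t_A\,\ex^{\gamma|A|}
\]
is finite for the value of $\gamma$ considered.
\end{description}
The assumptions of \cite{M} on a point of maximal coexistence and on the rank of $(\partial e_m/\partial\nu_i)$ will not be needed.

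\subsection{Boundary conditions}

The Hamiltonian $H_{\ell,\La}$ consists of the terms of \eqref{Ham} with $x\in\La$ or $\supp A\subset\La$, the electron configuration outside $\La$ being $\gs\ell$. The Hamiltonian $H_{{\rm P},\La}$ lives on $(\Z/L\Z)^d$, with $L$ a multiple of $p$, and contains the words that do not wrap around the torus. We put
\[
Z_{\ell,\La}=\Tr\ex^{-\beta H_{\ell,\La}},\qquad\la\varPsi\ra^{(\ell)}_{\beta,\La}=Z_{\ell,\La}^{-1}\Tr\bigl[\varPsi\,\ex^{-\beta H_{\ell,\La}}\bigr],
\]
and define $\la\varPsi\ra^{\rm(P)}_{\beta,\La}$ in the same way. The vector $|\gs\ell\ra$ has electron configuration $\gs\ell$ and no phonons. The operator $P_x^{(m)}$ projects onto $|\gs m\ra$ on $U(x)$.

An \emph{elementary observable} with finite connected support $X$ is an operator $w\otimes\bigotimes_{x\in X}G_x$. Here $w$ is any even word on $X$, possibly empty, and $G_x$ acts on the oscillator at $x$, with $\|G_x\|\le1$. \emph{Local observables} are finite linear combinations of these. They include $P_x^{(m)}$ and the algebra $\mathfrak A_{\rm e}$ of even local electron operators used in \cite{M}. Expansion in matrix units writes $\varPsi\in\mathfrak A_{\rm e}$ with support $X$ as a combination of at most $16^{|X|}$ words, with coefficients bounded by $\|\varPsi\|$.

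\subsection{Main theorem}

\begin{Thm}\label{Main}
Assume {\rm(A.1)--(A.4)} and fix any $\omega_*>0$. There are constants $\beta_0,\gamma_Q$, depending only on $d,r,p,R_0,\gamma_{\rm e},\omega_*$, with the following property. Let
\[
\beta\ge\beta_0,\qquad\omega_0\ge\omega_*,\qquad\gamma\ge\gamma_Q,\qquad\lambda\in\mathbb C,\quad|\lambda|\le\frac1{\ex\,\beta_0\|\bm t\|_\gamma},
\]
and put $\varepsilon=\max\{\ex^{\gamma_Q-\gamma},\ex^{-\beta/4\beta_0}\}$. Then there are $C^1$ functions $f_1,\dots,f_r$ on $\mathscr U$ such that the following holds for every $\ell$ in the set of stable phases
\[
\mathcal Q=\{m:\re f_m(\nu)=\min\nolimits_{m'}\re f_{m'}(\nu)\}
\]
and all local observables.
\begin{itemize}
\item[\rm(i)] $f_\ell=-\lim_{L\to\infty}(\beta|\La|)^{-1}\log Z_{\ell,\La}$, for a suitable branch of the logarithm.
\item[\rm(ii)] The limit $\la\varPsi\ra^{(\ell)}_\beta=\lim_{L\to\infty}\la\varPsi\ra^{(\ell)}_{\beta,\La}$ exists.
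\item[\rm(iii)] $\bigl|\la\varPsi_1\varPsi_2\ra^{(\ell)}_\beta-\la\varPsi_1\ra^{(\ell)}_\beta\la\varPsi_2\ra^{(\ell)}_\beta\bigr|\le C_{\varPsi_1,\varPsi_2}\,\ex^{-\dist(\supp\varPsi_1,\supp\varPsi_2)/R_0}$.
\item[\rm(iv)] Suppose that $\ell$ is also stable at zero temperature, that is, $\re f_\ell-\min_m\re f_m\to0$ as $\beta\to\infty$. Then $\la\varPsi\ra^{(\ell)}_{\rm gs}=\lim_{L\to\infty}\lim_{\beta\to\infty}\la\varPsi\ra^{(\ell)}_{\beta,\La}$ exists, and
\[
\bigl|\la\varPsi\ra^{(\ell)}_{\rm gs}-\la\varPsi\ra^{(\ell)}_{\beta,\La}\bigr|\le C_\varPsi\bigl(\ex^{-\beta/4\beta_0}+\ex^{-\dist(\supp\varPsi,\La^c)/R_0}\bigr).
\]
\item[\rm(v)] $|\la P_x^{(m)}\ra^{(\ell)}_\beta-\delta_{\ell,m}|\le C\varepsilon$.
\item[\rm(vi)] $|f_m-e_m|\le C\varepsilon$ and $|\partial(f_m-e_m)/\partial\nu_i|\le C\varepsilon$ for all $m$ and all $\nu\in\mathscr U$.
\item[\rm(vii)] If $\lambda$ is real, or more generally if the $f_m$ with $m\in\mathcal Q$ coincide, then
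\[
\lim_{L\to\infty}\la\varPsi\ra^{\rm(P)}_{\beta,\La}=\frac1{|\mathcal Q|}\sum_{m\in\mathcal Q}\la\varPsi\ra^{(m)}_\beta.
\]
\item[\rm(viii)] Let $Q_\La=\sum_{x\in\La}Q_{x,\La}$, where the $Q_{x,\La}\in\mathfrak A_{\rm e}$ have uniformly bounded norms and supports of uniformly bounded size, with $x\in\supp Q_{x,\La}\subset\La$. Suppose that $Q_\La$ commutes with all $\ex^{-sH_{\ell,\La}}$, that $Q_\La|\gs\ell\ra=\varrho_\La|\La|\,|\gs\ell\ra$, and that $\varrho_\La\to\varrho_{\rm cl}$. Then:
\begin{itemize}
\item[\rm(a)] under the hypothesis of {\rm(iv)}, $|\La|^{-1}\la Q_\La\ra^{(\ell)}_{\rm gs}\to\varrho_{\rm cl}$;
\item[\rm(b)] $\bigl||\La|^{-1}\la Q_\La\ra^{(\ell)}_{\beta,\La}-\varrho_\La\bigr|\le C_Q\,\ex^{-\beta/4\beta_0}$ for every $\La$.
\end{itemize}
\end{itemize}
The constants do not depend on $\beta,\gamma,\lambda,\nu$ or $\La$.
\end{Thm}

\begin{Rem}\label{Compare}
The statement differs from the wording of \cite{M} as follows.
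\begin{itemize}
\item \emph{Conventions.} We take supports to be connected. Otherwise (A.4) would allow hopping with power-law decay, for which (iii) is not to be expected. The last sentence of (A.1) is automatic if $R_0\ge p$; it is implicit in \cite{M} when labels are assigned to contours. In (viii), $Q_{x,\La}$ is located at $x$.
\item \emph{Parts {\rm(v)} and {\rm(vi)}.} The bound in \cite{M} is $C\ex^{-\gamma}$. Ours gives this with a uniform $C$ for $\beta\ge4\beta_0\gamma$, and with $C$ depending on $\gamma$ for all $\beta\ge\beta_0$. A uniform bound must contain a thermal term, as the case $\lambda=0$ shows.
\item \emph{Parts {\rm(iv)} and {\rm(viii-a)}.} In \cite{M} the temperature at which $\ell$ is stable is left implicit. Stability at $\beta=\infty$ is needed, since a phase that is stabilized only by entropy is lost as $\beta\to\infty$.
\item \emph{Part {\rm(vii)}.} In \cite{M} this is stated for complex $\lambda$. In that generality it fails: the assumptions allow an Ising ferromagnet in an imaginary field, whose two phases have an oscillating relative weight. Formula \eqref{Torus} below gives the behaviour for every complex $\lambda$.
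\item \emph{Part {\rm(viii-b)}.} Our bound holds in finite volume, and hence for the limit considered in \cite{M}.
\end{itemize}
\end{Rem}

\section{Connection to contour models}\label{Sec3}

\subsection{Strategy}

We expand the traces into space-time histories, give each cell of a history a label, and sum over the histories with given labels. The result is a contour model. Observables enter through a generating function, so they only change the activities of the contours through a marked cell.

Put $M=\lceil20\beta/\beta_0\rceil$ and $\tau=\beta/M$. Then $M\ge20$ and $\beta_0/21<\tau\le\beta_0/20$. We write $E_m=\tau e_m$ and $E_*=\min_mE_m$. A \emph{cell} $v=(x,k)\in\mathbb L=\Z^d\times\Z_M$ stands for $\{x\}\times[k\tau,(k+1)\tau)$. Distinct cells are \emph{neighbours} if $\|x-x'\|\le R_0$ and $|k-k'|\le1$. For cells, distance and connectedness refer to this graph.

\subsection{Expansion into histories}

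Fix at most two elementary observables $\varPsi_i$, with supports $X_i$. Choose $x_i\in X_i$ and call the cell $(x_i,0)$ \emph{marked}. Put
\[
\varPsi(z)=(1+z_1\varPsi_1)(1+z_2\varPsi_2),\qquad|z_i|\le\ex^{-\gamma_Q|X_i|}.
\]
We treat three \emph{finite systems} together:
\begin{itemize}
\item[(a)] $\Tr[\varPsi(z)\ex^{-\beta H_{\ell,\La}}]$, with the box $\mathbb B=\La\times\R/\beta\Z$;
\item[(b)] $\la\gs\ell|\ex^{-sH_{\ell,\La}}\varPsi(z)\ex^{-sH_{\ell,\La}}|\gs\ell\ra$ for $0<s\le\beta/4$, with $\mathbb B=\La\times[-s,s]$;
\item[(c)] $\Tr[\varPsi(z)\ex^{-\beta H_{{\rm P},\La}}]$.
\end{itemize}
In (a) and (b), let $D_0$ be the set of cells meeting $\mathbb B$, and let $D$ be the set of cells within distance $2$ of $D_0$. In (c), $D$ is the torus $\T=(\Z/L\Z)^d\times\Z_M$.

Let $\pi^0$ project onto the vacuum of an oscillator, and let $\pi^1=1-\pi^0$. At each time $k\tau$ and each site we resolve the identity according to the \emph{spin} $(n_\uparrow,n_\downarrow,j)\in\{0,1\}^3$, where $j$ selects $\pi^j$. Between these times we use the Dyson series in $\lambda$.

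A term of this expansion is a \emph{history} $\varSigma$. It consists of the spins, a finite set of \emph{events} $(A,t)$, and possibly \emph{insertions} of $\varPsi_1$ and $\varPsi_2$, in this order, just after time $0$. An event or insertion \emph{touches} the cells that contain its support at its time. Two consistency conditions are imposed. First, the electron configuration $\bm n(t)$ changes only at events and insertions, where the word has a nonzero matrix element between the old and the new configuration. Second, $j$ does not change across an untouched cell.

The weight of $\varSigma$ is
\begin{equation}\label{Weight}
\sgn(\varSigma)\prod_{\rm events}(-\lambda t_A\,dt)\prod_{\rm insertions}z_i\ \prod_{v\in D}\ex^{-\mathcal E_v}\ \prod_x\Tr\bigl[T_{x,0}\cdots T_{x,M-1}\bigr].
\end{equation}
Here $\sgn(\varSigma)=\pm1$ is the expectation in $\bm n(0)$ of the time-ordered product of all the words, and $\mathcal E_{(x,k)}=\int_{k\tau}^{(k+1)\tau}\varPhi_x(\bm n(t))\,dt$. If the events $A_1,\dots,A_n$ touch $(x,k)$ and cut its time interval into pieces of lengths $s_0,\dots,s_n$, then
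\[
T_{x,k}=\pi^j\,G\,\ex^{-s_0\omega_0N}\ex^{-\im\alpha u_{A_1,x}q}\,\ex^{-s_1\omega_0N}\cdots\ex^{-\im\alpha u_{A_n,x}q}\,\ex^{-s_n\omega_0N}\,\pi^{j'}.
\]
In this formula $j,j'$ belong to the two ends of the cell, and $G$ is the product of the factors $G_x$ inserted there, if any. All sums converge absolutely by Lemma \ref{Osc}.

In (a) and (b) we impose the \emph{boundary condition}: events lie in $\mathbb B$, spins outside $\mathbb B$ equal $(\gs\ell,0)$, and $\mathcal E_{(x,k)}=E_\ell$ for $x\notin\La$. Let $\mathcal Z(z)$ be the total weight of the histories. It equals (c) in the third case. In the first case it equals (a) times $\ex^{-E_\ell(|D|-M|\La|)}$. In the second it equals (b) times this factor and $\ex^{-(\beta-2s)e_\ell|\La|}$, because $|\gs\ell\ra$ is an eigenvector of the Hamiltonian with $\lambda=0$.

\subsection{Contours}

A cell $(x,k)$ is \emph{quiet in $m$} if it is untouched and has spin $(\gs m_x,0)$. A cell gets the label $m$ if it and all its neighbours are quiet in $m$, and the label $0$ if there is no such $m$. By (A.1), the label is well defined and neighbouring nonzero labels are equal. Any map $\theta$ from cells to $\{0,\dots,r\}$ with the latter property is called a \emph{labelling}.

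A \emph{contour} $Y$ is a labelling $\theta_Y$ of $\mathbb L$ whose zero set $\supp Y$ is finite, nonempty and connected. We write $|Y|=|\supp Y|$. Since $d\ge2$, the complement of $\supp Y$ has exactly one infinite component. If its label is $m$, then $Y$ is an \emph{$m$-contour}. The finite components form $\inte Y$, and those with label $m'$ form $\inte_{m'}Y$. The \emph{hull} of $Y$ is $V(Y)=\supp Y\cup\inte Y$. We say that $Y$ is \emph{in} a set $V$ if $V$ contains the hull and all its neighbours.

\begin{Lemm}\label{Geo}
Let $S$ be a finite component of the zero set of a labelling $\theta$. There is a unique contour with support $S$ that agrees with $\theta$ on the neighbours of $S$.
\end{Lemm}

The proof is in Appendix \ref{AppGeo}. These are the \emph{contours of $\theta$}. For two contours whose supports are at distance at least $2$, either the hulls are also at distance at least $2$, or one contour is in the interior of the other. A contour that is in no interior is \emph{external}.

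On $\T$, contours are required to have spatial diameter less than $L/4$. They then lift to $\mathbb L$, and the same notions apply. The remaining components of the zero set of $\theta$ are \emph{large}, and we treat their union as one object $Y_*$, the \emph{network}. Its labelling $\theta_{Y_*}$ is obtained from $\theta$ by filling the hull of each external contour with its exterior label.

Every cell of $V(Y)$ lies between two cells of $\supp Y$ on a line parallel to the first axis. Hence $V(Y)$ has diameter less than $|Y|$, and $|V(Y)|\le R_0|Y|^2$. The number of contours of size $n$ whose hull contains a given cell is therefore at most exponential in $n$.

Put $\partial V=\{v\in V:\dist(v,V^c)\le3\}$. There is a constant $B=B(d,r,R_0)\ge1$ such that each of the quantities
\begin{equation}\label{DefB}
|\partial V(Y)|+1,\quad|\partial\inte Y|+1,\quad\sum_{m}\bigl(|\partial\inte_mY|+1\bigr),\quad|\partial(V\setminus V(Y))|-|\partial V|
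\end{equation}
is at most $B|Y|$, because the cells counted are within distance $3$ of $\supp Y$.

\subsection{Factorization of the weights}

The \emph{activity} $\rho(Y)$ is the total weight \eqref{Weight} of the histories with labelling $\theta_Y$, with the product of the $\ex^{-\mathcal E_v}$ restricted to $\supp Y$. The network is treated in the same way. In (a) and (b), we impose the boundary condition on these histories if $\supp Y$ has a cell not contained in $\mathbb B$; such a cell lies in $\partial D$. The \emph{bulk} activities are those on $D=\mathbb L$, with no insertion and no boundary condition. They are $p\Z^d\times\Z_M$-periodic. By construction,
\begin{equation}\label{Local}
\text{$\rho(Y)$ is the bulk activity unless $\supp Y$ meets $\partial D$ or a marked cell.}
\end{equation}

For finite $V\subset D$, define recursively
\begin{equation}\label{DefZ}
Z_m(V)=\sum_{\Y}\ex^{-E_m|V\setminus V(\Y)|}\prod_{Y\in\Y}W(Y),\qquad W(Y)=\rho(Y)\prod_{m'}Z_{m'}(\inte_{m'}Y).
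\end{equation}
Here $\Y$ runs over the families of $m$-contours in $V$ whose hulls are at mutual distance at least $2$, and $V(\Y)$ is the union of these hulls.

\begin{Prop}\label{Factor}
In the systems {\rm(a)} and {\rm(b)}, $\mathcal Z(z)=Z_\ell(D)$. In the system {\rm(c)},
\begin{equation}\label{Net}
\mathcal Z(z)=\sum_mZ_m(\T)+\sum_{Y_*}\rho(Y_*)\prod_mZ_m(\{\theta_{Y_*}=m\}).
\end{equation}
\end{Prop}

\begin{proof}
We show that the histories with labelling $\theta$ have total weight
\[
\prod_{v\in D:\,\theta(v)\ne0}\ex^{-E_{\theta(v)}}\prod_Y\rho(Y),
\]
where $Y$ runs over the contours of $\theta$ and its network, if there is one. Summing first over the labels inside each external contour then gives the proposition.

\emph{Step 1: cutting a history.} Let $\varSigma$ have labelling $\theta$. An event or insertion touches a connected set of cells with label $0$, so it belongs to exactly one $Y$. Let $\varSigma_Y$ agree with $\varSigma$ on $\supp Y$, and let every other cell $v$ be quiet in $\theta_Y(v)$. Then $\varSigma_Y=\varSigma$ on the neighbours of $\supp Y$ as well. So $\varSigma_Y$ is consistent, and the cells of $\supp Y$ keep the label $0$. A cell $v$ with $\theta_Y(v)=m\neq0$ gets the label $m$. Indeed, its neighbours outside $\supp Y$ are quiet in $m$ by definition, and those in $\supp Y$ are quiet in $m$ because then $\theta(v)=m$.

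Conversely, histories with the labellings $\theta_Y$ can be glued: use each on its support, and make every remaining cell $v$ quiet in $\theta(v)$. By the same reasoning the result has labelling $\theta$. Thus $\varSigma\mapsto(\varSigma_Y)_Y$ is a bijection.

This bijection respects the boundary condition. All supports are within distance $1$ of $D_0$, so all contours are in $D$ and all interiors lie in $D_0$. The hull of a non-external contour has all its neighbours in $D_0$, so its cells are contained in $\mathbb B$. Hence the boundary condition concerns only the external contours, as in the definition of $\rho$.

\emph{Step 2: all factors except the sign.} The factors of the events and insertions are multiplicative. The energy $\mathcal E_v$ depends only on $v$ and its neighbours, and equals $E_m$ if $\theta(v)=m\ne0$. On a quiet cell $T_{x,k}=\pi^0$, which has rank one. So the trace at $x$ is a product of vacuum expectations, one for each maximal run of cells with label $0$, unless the whole column has label $0$. Each run, or the whole column, belongs to a single $Y$.

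\emph{Step 3: the sign.} Fix an order of the modes, and list the letters of $\varSigma$ in time order. Let $I$ be the number of pairs of letters listed opposite to the order of their modes. Sorting the letters by mode, without exchanging two letters of the same mode, gives the factor $(-1)^I$. Each letter flips its mode and the history is periodic. So each mode has an even number of alternating letters, and their product is a projection. Hence $\sgn(\varSigma)=(-1)^I$.

It remains to show that, for $Y\neq Y'$, the pairs $(a,a')$ with $a$ in $\varSigma_Y$ and $a'$ in $\varSigma_{Y'}$ contribute an even number to $I$. We may assume that $Y'$ is not the network. Modulo $2$, their contribution is
\begin{multline*}
\#\{a\text{ precedes }a'\}+\#\{\text{the mode of }a\text{ is less than that of }a'\}\\
+\#\{a\text{ precedes }a'\text{ and has the same mode}\}.
\end{multline*}
The first term is even, because letters come in consecutive groups of even length. The second is even, because $\varSigma_Y$ has an even number of letters on each mode.

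For the third, fix a mode $i$ and a letter $a'$ on it, at time $t$. The number of earlier letters of $\varSigma_Y$ on this mode has the parity of $n_i^Y(t)-n_i^Y(0)$, where $\bm n^Y$ is the electron path of $\varSigma_Y$. The labelling $\theta_Y$ has a constant value $m\neq0$ on the connected set $\supp Y'$, so $n_i^Y(t)=\gs m_i$. The parity is thus the same for all $a'$ on the mode $i$, and there is an even number of these.
\end{proof}

\section{Estimates of the contour activities}\label{Sec4}

Call a cell $(x,k)$ \emph{costly} if it is untouched with $j=1$, or if $x$ is excited throughout its time interval. When the boundary condition is imposed, we also require $x\in\La$. Touched cells and costly cells have label $0$.

\begin{Lemm}\label{Cover}
Every cell with label $0$ is within distance $2$ of a touched or costly cell.
\end{Lemm}

\begin{proof}
Suppose first that the boundary condition is imposed and that $x\notin\La$ is excited. We claim that the coordinatewise projection $x'$ of $x$ onto $\La$ is excited, with $\|x-x'\|\le R_0$. Some $y\in U(x)\cap\La$ differs from $\gs\ell$. This gives the bound on $\|x-x'\|$, and also $y\in U(x')$, which excludes $\gs\ell$ on $U(x')$. The set $U(x')\setminus\La$ contains a cube of $R_0^d$ sites, which excludes every other $\gs m$.

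Now suppose that no cell within distance $2$ of $(x,k)$ is touched or costly. The spins in these cells are then constant in time, with $j=0$. The site $x$ is not excited, since otherwise $(x,k)$ or $(x',k)$ would be costly. So $(x,k)$ has a nonzero label.
\end{proof}

A dot denotes a partial derivative with respect to $\nu$. A \emph{pattern} is the projection onto prescribed spins on a set $U(x)$. It is an elementary observable.

\begin{Prop}\label{Peierls}
For every $\kappa>0$, the constants $\beta_0$ and $\gamma_Q$ can be chosen so that all contours and networks satisfy
\begin{equation}\label{PB}
|\rho(Y)|\le\ex^{-(E_*+\kappa)|Y|}.
\end{equation}
The bound holds with an extra factor $\varepsilon$ if there is no insertion. It also holds with this factor if $Y$ is an $\ell$-contour and the only observable is a pattern different from $(\gs\ell,0)$. The bulk activities are $C^1$ in $\nu$, and
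\begin{equation}\label{PBdot}
|\dot\rho(Y)|\le C_1\varepsilon\,\ex^{-(E_*+\kappa)|Y|},\qquad|\dot E_m|\le C_1,
\end{equation}
where $C_1$ depends only on $\beta_0,C_0,\omega_*$.
\end{Prop}

\begin{proof}
Let $c_0$ be the number of cells in a ball of radius $2$, and put $\Delta=\min\{\gamma_{\rm e},\omega_*\}$. Choose
\[
\gamma_Q=c_0(\kappa+8)+1,\qquad\beta_0=42\,c_0(\kappa+8)/\Delta.
\]
Consider a history with labelling $\theta_Y$, with $n_{\rm c}$ costly cells and $n_{\rm e}$ events. Let $\|\varSigma\|$ be the sum of the sizes of the supports of its events and insertions. Lemma \ref{Cover} gives $|Y|\le c_0(n_{\rm c}+\|\varSigma\|)$. Hence
\begin{equation}\label{Share}
(\kappa+8)|Y|\le\tfrac12\tau\Delta n_{\rm c}+(\gamma_Q-1)\|\varSigma\|.
\end{equation}

Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Since $M\ge2$, we have $|\Tr\prod_kT_{x,k}|\le\prod_k\|T_{x,k}\|_2$. The factors are $1$ outside $\supp Y$. By Lemma \ref{Osc} they are always at most $2$, and at most $2\ex^{-\tau\omega_*}$ on an untouched cell with $j=1$. Together with (A.2), this bounds the modulus of the weight by
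\begin{equation}\label{Major}
2^{|Y|}\,\ex^{-E_*|Y|-\tau\Delta n_{\rm c}}\prod_{\rm events}|\lambda|\,\hat t_A\,dt\prod_{\rm insertions}|z_i|.
\end{equation}
For bulk histories, (A.3) and Lemma \ref{Osc} bound the derivative of the weight by $C_1(|Y|+\|\varSigma\|)$ times \eqref{Major}. It therefore suffices to sum \eqref{Major} multiplied by $\ex^{|Y|+\|\varSigma\|}$. By \eqref{Share} and the bound on $z_i$, this product is at most
\[
(2\ex)^{|Y|}\,\ex^{-(E_*+\kappa+8)|Y|}\Bigl[\ex^{-\tau\Delta n_{\rm c}/2-(\gamma-\gamma_Q)n_{\rm e}}\Bigr]\prod_{\rm events}|\lambda|\,\hat t_A\,\ex^{\gamma|A|}\,dt.
\]
The bracket is at most $1$. There are at most $8^{|Y|}$ choices of spins and $4$ choices of insertions. The sum and integral over the events give at most $\exp(\tau|\lambda|\|\bm t\|_\gamma|Y|)\le\ex^{|Y|}$. As $64\ex^2<\ex^8$, we obtain \eqref{PB}.

In the cases where the factor $\varepsilon$ is claimed, the bracket is at most $\varepsilon$. This is clear if $n_{\rm e}\ge1$. If $n_{\rm e}=0$, a history of nonzero weight is constant in time, and it is not identically equal to any $(\gs m,0)$. So it has a site with $j=1$ or an excited site, because by (A.1) neighbouring non-excited sites belong to the same $\gs m$. Under the boundary condition this site can be taken in $\La$, as in Lemma \ref{Cover}. Hence $n_{\rm c}\ge M-1$, and the bracket is at most $\ex^{-\beta\Delta/4}\le\varepsilon$.

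This also proves \eqref{PBdot}. Only finitely many words fit into $\supp Y$, so the differentiated series converges locally uniformly and $\rho(Y)$ is $C^1$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Sec5}

\subsection{The cluster expansion}

We use the Koteck\'y--Preiss criterion \cite{KP} in the form of \cite[Theorem 1]{U}. Take a finite set of polymers with complex weights $w$ and a symmetric, reflexive relation of incompatibility. Suppose that a function $a\ge0$ satisfies
\[
\sum_{Y'\text{ incompatible with }Y}|w(Y')|\,\ex^{a(Y')}\le a(Y)\qquad\text{for all }Y.
\]
Then the sum of $\prod w(Y)$ over the pairwise compatible families equals $\exp\sum_\varGamma\phi(\varGamma)$, and
\[
\sum_{\varGamma\ni Y}|\phi(\varGamma)|\le|w(Y)|\,\ex^{a(Y)}.
\]
Here a \emph{cluster} $\varGamma=(Y_1,\dots,Y_n)$ is a sequence with connected incompatibility graph. Its weight is $\phi(\varGamma)=\varphi(\varGamma)\prod_iw(Y_i)$, where the Ursell coefficient $\varphi$ depends only on that graph.

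Our polymers are the $m$-contours. Two are incompatible if their supports are at distance at most $1$. Put $\|\varGamma\|=\sum_i|Y_i|$ and $V(\varGamma)=\bigcup_iV(Y_i)$. The set $V(\varGamma)$ is connected and has diameter at most $\|\varGamma\|$.

Let $\eta^{-1}=24\,p^d(2R_0+1)^d$, and fix $\kappa_1$ so large that
\begin{equation}\label{Sum}
\sum_{Y:\,v\in V(Y)}|V(Y)|\,\ex^{-(\kappa_1-2)|Y|}\le\eta\qquad\text{for every cell }v.
\end{equation}
The criterion then holds with $a(Y)=|Y|$ whenever $|w(Y)|\le\ex^{-(\kappa_1-1)|Y|}$. In particular,
\begin{equation}\label{KP}
\sum_{\varGamma:\,v\in V(\varGamma)}|\varphi(\varGamma)|\,\ex^{-(\kappa_1-1)\|\varGamma\|}\le\eta.
\end{equation}
We apply Proposition \ref{Peierls} with $\kappa\ge\kappa_1+10B$, large enough in terms of $d,r,p,R_0$ only. This fixes $\beta_0$ and $\gamma_Q$.

\subsection{Truncated partition functions}

Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. For the bulk and for each finite system, we define weights $K(Y)$ by recursion on $|V(Y)|$. For an $m$-contour $Y$, put
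\begin{gather*}
\tZ_m(V)=\ex^{-E_m|V|}\sum_{\substack{\text{compatible families}\\\text{of $m$-contours in }V}}\ \prod_{Y'}K(Y'),\\
\chi(Y)=\prod_{m'}\chi_0\Bigl(\frac1{B|Y|}\log\Bigl|\frac{\tZ_{m'}(V(Y))}{\tZ_m(V(Y))}\Bigr|\Bigr),\qquad
K(Y)=\chi(Y)\,\frac{W(Y)\,\ex^{E_m|Y|}}{\tZ_m(\inte Y)}.
\end{gather*}
There is one exception. If the last expression exceeds $\ex^{-\kappa_1|Y|}$ in modulus, we \emph{reject} $Y$ and set $K(Y)=0$. With this rule the cluster expansion always converges, so no $\tZ_m$ vanishes and the recursion makes sense. We shall see that nothing is ever rejected. Note that $K(Y)$ depends only on the activities of the contours supported in $V(Y)$.

Using the bulk weights of the $m$-contours, put
\[
\psi_m(v)=\sum_{\varGamma:\,v\in V(\varGamma)}\frac{\phi(\varGamma)}{|V(\varGamma)|}.
\]
This function is periodic and bounded by $\eta$. Let $\overline\psi_m$ be its average, and define
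\begin{equation}\label{DefF}
F_m=E_m-\overline\psi_m,\qquad f_m=F_m/\tau,\qquad F_*=\min_m\re F_m,\qquad a_m=\re F_m-F_*.
\end{equation}
On the torus we always assume that $L$ is large, depending on $\beta$.

\begin{Lemm}\label{Vol}
For every finite $V\subset D$,
\begin{equation}\label{VolEq}
\bigl|\log\tZ_m(V)+F_m|V|\bigr|\le|\partial V|+1.
\end{equation}
If $V=\T$ and $z=0$, the left side tends to $0$ as $L\to\infty$.
\end{Lemm}

\begin{proof}
We compare $\log\tZ_m(V)+E_m|V|$, which is the sum of $\phi$ over the clusters in $V$, with $\sum_{v\in V}\psi_m(v)$. Suppose that $V(\varGamma)$ meets $V$ but avoids $\partial V$ and the marked cells. Then $\varGamma$ is in $V$, and by \eqref{Local} it contributes equally to both sums. By \eqref{KP}, the other clusters contribute at most $2\eta(|\partial V|+2)$.

On the torus this comparison applies to the clusters with $\|\varGamma\|<L/4R_0$, which lift to $\mathbb L$. The others contribute at most $2\eta|\T|\ex^{-L/4R_0}$, which tends to $0$.

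Finally, each period cube that meets both $V$ and $V^c$ contains a cell of $\partial V$. So replacing $\psi_m$ by $\overline\psi_m$ costs at most $2\eta p^d|\partial V|$.
\end{proof}

By \eqref{DefB} and \eqref{VolEq}, the logarithm in $\chi(Y)$ differs from $(a_m-a_{m'})|V(Y)|$ by at most $2B|Y|$. Since some $a_{m'}$ vanishes, every $m$-contour satisfies
\begin{equation}\label{Chi}
\chi(Y)\ne0\ \Longrightarrow\ a_m|V(Y)|\le6B|Y|,\qquad\qquad\chi(Y)\ne1\ \Longrightarrow\ a_m|V(Y)|>|Y|.
\end{equation}

\subsection{The stability estimate}

\begin{Prop}\label{Stab}
No contour is rejected. For all $Y$, all $m$ and all finite $V\subset D$,
\begin{equation}\label{StabEq}
|K(Y)|\le|\rho(Y)|\,\ex^{(E_*+10B)|Y|},\qquad|Z_m(V)|\le\ex^{-F_*|V|+|\partial V|+1}.
\end{equation}
If $a_m|V(Y)|\le|Y|$ for all $m$-contours in $V$, then $\chi=1$ on them and $Z_m(V)=\tZ_m(V)$. If $a_m>0$, then $\ex^{F_*|\T|}Z_m(\T)\to0$ as $L\to\infty$.
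\end{Prop}

\begin{proof}
We use induction on $|V|$. Let $Y$ be an $m$-contour in $V$. Apply the induction hypothesis and Lemma \ref{Vol} to its interiors, and use $|F_m-E_m|\le1$. This gives
\begin{equation}\label{WB}
|W(Y)|\le|\rho(Y)|\,\ex^{(E_*+2B)|Y|-F_*|V(Y)|},\qquad\Bigl|\frac{\ex^{E_m|Y|}}{\tZ_m(\inte Y)}\Bigr|\le\ex^{2B|Y|+\re F_m|V(Y)|}.
\end{equation}
With \eqref{Chi}, this yields the first bound in \eqref{StabEq}. By \eqref{PB}, $Y$ is not rejected.

Now let $V'\subset V$, and group the families in $\tZ_m(V')$ according to their external contours. The denominators of $K$ cancel. Hence $\tZ_m(V')$ is given by \eqref{DefZ} with each external factor $W(Y)$ replaced by $\chi(Y)W(Y)$. Inserting $1=\chi+(1-\chi)$ into \eqref{DefZ}, we get
\begin{equation}\label{Split}
Z_m(V)=\sum_\Y\tZ_m(V\setminus V(\Y))\prod_{Y\in\Y}(1-\chi(Y))\,W(Y).
\end{equation}
By \eqref{Chi}, only contours with $a_m|V(Y)|>|Y|$ contribute; call them \emph{unstable}. If there are none, then $Z_m(V)=\tZ_m(V)$. In general, \eqref{DefB}, \eqref{VolEq} and \eqref{WB} give
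\begin{equation}\label{Gain}
|Z_m(V)|\le\ex^{-F_*|V|+|\partial V|+1}\,S(V)\,\max_\Y\exp\Bigl(-\tfrac12a_m|V\setminus V(\Y)|-\sum_{Y\in\Y}|Y|\Bigr),
\end{equation}
where
\[
S(V)=\sum_\Y\ex^{-a_m|V\setminus V(\Y)|/2}\prod_{Y\in\Y}\ex^{-\kappa_1|Y|}.
\]
In $S(V)$ we let $\Y$ run over all families of unstable $m$-contours with disjoint hulls contained in $V$.

We claim that $S(V)\le1$. Pick $v\in V$. It lies either in no hull or in exactly one, so
\[
S(V)\le\ex^{-a_m/2}\,S(V\setminus\{v\})+\sum_{\substack{Y\text{ unstable}\\v\in V(Y)\subset V}}\ex^{-\kappa_1|Y|}\,S(V\setminus V(Y)).
\]
An unstable contour satisfies $1\le\min\{1,a_m\}|V(Y)|$. By \eqref{Sum}, the coefficients in the last sum therefore add up to at most $\eta\min\{1,a_m\}\le1-\ex^{-a_m/2}$. The claim follows by induction from $S(\varnothing)=1$. This proves \eqref{StabEq}.

On the torus $|V(Y)|\le L|Y|$. For $V=\T$, the maximum in \eqref{Gain} is thus at most $\exp(-\min\{a_m/2,1/L\}|\T|)$. Since $|\T|=ML^d$ and $d\ge2$, this tends to $0$ if $a_m>0$.
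\end{proof}

\subsection{Derivatives of the free energies}

\begin{Lemm}\label{Deriv}
The bulk weights are $C^1$ in $\nu$, with $|K(Y)|\le\varepsilon\,\ex^{-\kappa_1|Y|}$ and $|\dot K(Y)|\le C_1\varepsilon\,\ex^{-\kappa_1|Y|}$.
\end{Lemm}

\begin{proof}
No contour is rejected for any $\nu$, so all the recursively defined quantities are $C^1$. The first bound follows from Propositions \ref{Peierls} and \ref{Stab}. We prove the second for the contours in $V$ by induction on $|V|$, together with
\begin{equation}\label{DerInd}
|\dot Z_m(V)|\le2C_1|V|\,\ex^{-F_*|V|+|\partial V|+1},\qquad|\dot{\tZ}_m(V)/\tZ_m(V)|\le2C_1|V|.
\end{equation}

Let $Y$ be an $m$-contour in $V$. Then \eqref{DerInd} holds for its hull and its interiors. With \eqref{PBdot}, this gives
\[
|\dot W(Y)|\le2C_1|V(Y)|\,\varepsilon\,\ex^{-(\kappa-2B)|Y|-F_*|V(Y)|}.
\]
The derivative of $\chi(Y)$, and the logarithmic derivative of $\ex^{E_m|Y|}/\tZ_m(\inte Y)$, are bounded by $C'C_1|V(Y)|$, where $C'$ depends only on $r$ and $\chi_0$. Also $\dot\chi(Y)=0$ where $\chi(Y)=0$. So \eqref{Chi} and \eqref{WB} give
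\[
|\dot K(Y)|\le(2C'+2)\,C_1|V(Y)|\,\varepsilon\,\ex^{-(\kappa-10B)|Y|}.
\]
Since $|V(Y)|\le R_0|Y|^2$, this is the required bound if $\kappa$ is large. The condition on $\kappa$ does not involve $C_1$.

A cluster has at most $\ex^{\|\varGamma\|}$ members. Hence
\begin{equation}\label{DerPhi}
|\dot\phi(\varGamma)|\le C_1\varepsilon\,|\varphi(\varGamma)|\,\ex^{-(\kappa_1-1)\|\varGamma\|},
\end{equation}
and \eqref{KP} gives the second bound in \eqref{DerInd}. For the first, differentiate \eqref{DefZ}:
\[
\dot Z_m(V)=-|V|\dot E_mZ_m(V)+\sum_{m\text{-contours }Y\text{ in }V}\bigl(\dot W(Y)+|V(Y)|\dot E_mW(Y)\bigr)Z_m(V\setminus V(Y)).
\]
By \eqref{DefB}, \eqref{Sum} and \eqref{StabEq}, the right side is at most $(1+3\eta)C_1|V|\,\ex^{-F_*|V|+|\partial V|+1}$ in modulus.
\end{proof}

\subsection{Completion of the proof}

\paragraph{Parts (i) and (vi).}
By Lemma \ref{Deriv}, \eqref{DerPhi} and \eqref{KP}, the series for $\psi_m$ and its derivative converge uniformly. They are bounded by $\eta\varepsilon$ and $C_1\eta\varepsilon$. So $f_m$ is $C^1$ and (vi) holds. If $\ell\in\mathcal Q$, then $a_\ell=0$ and $\mathcal Z(0)=\tZ_\ell(D)$. Lemma \ref{Vol} now gives (i).

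\paragraph{Parts (ii), (iii) and (v).}
By linearity it suffices to consider elementary observables. Call the pair $(\beta,\La)$ \emph{tame} if $a_\ell\cdot(2L+4R_0)\le1$. If $\ell\in\mathcal Q$, every $\La$ is tame.

In the systems (a) and (b), contours in $D$ satisfy $|V(Y)|\le(2L+4R_0)|Y|$. For a tame pair, Proposition \ref{Stab} therefore gives $\chi=1$ on the $\ell$-contours, and $Z_\ell=\tZ_\ell\neq0$ on all subsets of $D$. Their weights $K(Y)$ are then ratios of polynomials in $z$, and so are analytic, and
\begin{equation}\label{LogZ}
\log\mathcal Z(z)=-E_\ell|D|+\sum_{\varGamma\text{ in }D}\phi(\varGamma).
\end{equation}
A term depends on $z_i$ only if $V(\varGamma)$ contains the marked cell $(x_i,0)$.

With one observable $\varPsi$, the expectation is the derivative of \eqref{LogZ} at $z=0$. By Cauchy's estimate and \eqref{KP}, the clusters with $\|\varGamma\|\ge n$ contribute at most $\eta\,\ex^{\gamma_Q|X|-n}$ to it. We obtain the following comparison principle:
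\begin{quote}
If two tame systems at the same $\beta$ have the same contours and activities within distance $n$ of the marked cell, their expectations of $\varPsi$ differ by at most $C_\varPsi\ex^{-n}$.
\end{quote}
In particular, if $\La\subset\La'$ and $(\beta,\La')$ is tame, then
\begin{equation}\label{Space}
\bigl|\la\varPsi\ra^{(\ell)}_{\beta,\La}-\la\varPsi\ra^{(\ell)}_{\beta,\La'}\bigr|\le C_\varPsi\,\ex^{-\dist(\supp\varPsi,\La^c)/R_0}.
\end{equation}
This proves (ii).

The truncated correlation of $\varPsi_1$ and $\varPsi_2$ is the mixed derivative of \eqref{LogZ} at $z=0$. Only clusters for which $V(\varGamma)$ contains both marked cells contribute. They have $\|\varGamma\|\ge\|x_1-x_2\|/R_0$, so the same estimate gives (iii).

If $\varPsi$ is a pattern different from $(\gs\ell,0)$, Propositions \ref{Peierls} and \ref{Stab} give $|K(Y)|\le\varepsilon\,\ex^{-\kappa_1|Y|}$ for all $\ell$-contours. Hence $|\la\varPsi\ra^{(\ell)}_\beta|\le C\varepsilon$. For $m\ne\ell$ the operator $P_x^{(m)}$ is such a pattern, and $1-P_x^{(\ell)}$ is a sum of fewer than $8^{|U(x)|}$ of them. This proves (v).

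\paragraph{Parts (iv) and (viii).}
Put
\[
[\varPsi]_{s,\La}=\frac{\la\gs\ell|\ex^{-sH_{\ell,\La}}\,\varPsi\,\ex^{-sH_{\ell,\La}}|\gs\ell\ra}{\la\gs\ell|\ex^{-2sH_{\ell,\La}}|\gs\ell\ra}.
\]
This is the expectation in the system (b), and it does not depend on $\beta$. The systems (a) and (b) agree within distance $s/\tau-4$ of the marked cell. So for every tame pair with $\beta\ge4s$,
\begin{equation}\label{Time}
\bigl|\la\varPsi\ra^{(\ell)}_{\beta,\La}-[\varPsi]_{s,\La}\bigr|\le C_\varPsi\,\ex^{-s/\beta_0}.
\end{equation}

Under the hypothesis of (iv), a fixed $\La$ is tame for all large $\beta$. By \eqref{Time}, the limit $\la\varPsi\ra^{(\ell)}_{\infty,\La}$ as $\beta\to\infty$ then exists, and it is within $C_\varPsi\ex^{-s/\beta_0}$ of $[\varPsi]_{s,\La}$ for every $s$. The bound \eqref{Space} passes to $\beta=\infty$. Hence $\la\varPsi\ra^{(\ell)}_{\rm gs}$ exists, and
\begin{equation}\label{GS}
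\bigl|\la\varPsi\ra^{(\ell)}_{\rm gs}-\la\varPsi\ra^{(\ell)}_{\infty,\La}\bigr|\le C_\varPsi\,\ex^{-\dist(\supp\varPsi,\La^c)/R_0}.
\end{equation}
Taking $s=\beta/4$ and adding the three estimates gives (iv).

The hypotheses of (viii) imply $[Q_\La]_{s,\La}=\varrho_\La|\La|$ for every $s$. The constants $C_\varPsi$ are uniform over the $Q_{x,\La}$. Summing \eqref{Time} over $x$, with $s=\beta/4$, gives (viii-b). Under the hypothesis of (iv) we also get $\la Q_\La\ra^{(\ell)}_{\infty,\La}=\varrho_\La|\La|$. The errors in \eqref{GS} sum to $O(L^{d-1})$, which gives (viii-a).

\paragraph{Part (vii).}
We use \eqref{Net} with one observable. The boundaries of the sets $\{\theta_{Y_*}=m\}$ obey the same bound as those of the interiors in \eqref{DefB}. By \eqref{PB} and \eqref{StabEq}, the networks therefore contribute at most
\[
\ex^{-F_*|\T|}\sum_{Y_*}\ex^{-(\kappa-2B)|Y_*|}\le\ex^{-F_*|\T|}\bigl(\exp(|\T|\,\ex^{-L/4R_0})-1\bigr)=o(\ex^{-F_*|\T|}).
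\]
For the inequality, note that each component of a network has at least $L/4R_0$ cells. The number of connected sets of size $n$ through a cell, with labels on their neighbours, is at most exponential in $n$, and $\kappa$ is large.

By Proposition \ref{Stab}, the terms $Z_m(\T)$ with $m\notin\mathcal Q$ are also $o(\ex^{-F_*|\T|})$. For $m\in\mathcal Q$, we have $Z_m(\T)=\tZ_m(\T)$. This quantity is affine in $z$, since at most one contour contains the marked cell. At $z=0$ it equals $\ex^{-F_m|\T|+o(1)}$, by Lemma \ref{Vol}. Its logarithmic derivative there tends to $\la\varPsi\ra^{(m)}_\beta$, by the same comparison of clusters as in \eqref{Space}. Thus, for every admissible $\lambda\in\mathbb C$,
\begin{equation}\label{Torus}
\ex^{F_*|\T|}\,\Tr\bigl[(1+z\varPsi)\ex^{-\beta H_{{\rm P},\La}}\bigr]=\sum_{m\in\mathcal Q}\ex^{-\im\beta L^d\operatorname{Im}f_m}\bigl(1+z\la\varPsi\ra^{(m)}_\beta\bigr)+o(1).
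\end{equation}
If the stable $f_m$ coincide, we obtain (vii) by dividing \eqref{Torus} at a fixed $z\ne0$ by its value at $z=0$.

Finally, let $\lambda$ be real. Reversing time and replacing each $A$ by $A^*$ conjugates the weight \eqref{Weight}. So time reflection conjugates the bulk activities and, by the recursion, the weights $K$. Since $\psi_m$ does not depend on time, it is real. All $f_m$ are therefore real, and the stable ones coincide. \qed

\appendix

\section{A bound for one oscillator}

\begin{Lemm}\label{Osc}
Let $\tau\omega_0\ge1$, let $s_0,\dots,s_n\ge0$ have sum $\tau$, and let $u_1,\dots,u_n\in\R$. The operator
\[
T(\alpha)=\ex^{-s_0\omega_0N}\ex^{-\im\alpha u_1q}\,\ex^{-s_1\omega_0N}\cdots\ex^{-\im\alpha u_nq}\,\ex^{-s_n\omega_0N}
\]
is $C^1$ in $\alpha\in\R$ in Hilbert--Schmidt norm, with
\[
\|T(\alpha)\|_2\le2,\qquad\|T'(\alpha)\|_2\le2\sum_i|u_i|.
\]
Moreover, $\|\pi^1\ex^{-\tau\omega_0N}\|_2\le2\ex^{-\tau\omega_0}$.
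\end{Lemm}

\begin{proof}
We may assume that all $s_i>0$, since the other cases have measure zero in the expansion and follow by the same argument. Realize $q$ as multiplication on $L^2(\R)$. By Mehler's formula, $\ex^{-s\omega_0N}$ has a positive kernel. So the kernel of $T(\alpha)$ is bounded in modulus by that of $\ex^{-\tau\omega_0N}$, and
\[
\|T(\alpha)\|_2^2\le(1-\ex^{-2\tau\omega_0})^{-1}\le4.
\]
In the same way, the $\alpha$-derivative of the kernel is bounded by the kernel of
\[
\sum_i|u_i|\,\ex^{-t_i\omega_0N}\,|q|\,\ex^{-(\tau-t_i)\omega_0N},\qquad t_i=s_0+\dots+s_{i-1}.
\]
One of $t_i$ and $\tau-t_i$ is at least $\tau/2$, and
\[
\bigl\|\,|q|\,\ex^{-\tau\omega_0N/2}\bigr\|_2^2=\sum_{k\ge0}\bigl(k+\tfrac12\bigr)\ex^{-\tau\omega_0k}\le4.
\]
This gives the bound on $T'$, and dominated convergence gives the $C^1$ property. The last assertion is a geometric series.
\end{proof}

\section{Proof of Lemma \ref{Geo}}\label{AppGeo}

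The neighbours of $S$ have nonzero labels, and every component of $\mathbb L\setminus S$ contains one of them. We must show that neighbours of $S$ in the same component have the same label.

Fix $m\ne0$. Let $\varPi$ be the set of edges joining $S$ to a neighbour with label $m$. Neighbouring nonzero labels are equal, so every triangle of the graph contains zero or two edges of $\varPi$. A loop $\{x\}\times\Z_M$ far from $S$ contains none.

Modulo $2$, every closed walk is a sum of triangles and copies of this loop. Indeed, triangles replace each edge by a path of unit steps along the axes. Closed walks of unit steps are generated by unit squares and one time loop, and a unit square is a sum of two triangles. Hence every closed walk uses $\varPi$ an even number of times.

Suppose that two neighbours $v,v'$ of $S$ lie in the same component, with $\theta(v)=m\ne\theta(v')$. Walk from $v$ to $v'$ outside $S$, step into $S$, cross $S$, and step back to $v$. This closed walk uses $\varPi$ exactly once, a contradiction. \qed

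\begin{thebibliography}{99}

\bibitem{BI} C.~Borgs and J.~Z. Imbrie, A unified approach to phase diagrams in field theory and statistical mechanics, \emph{Commun. Math. Phys.} 123 (1989), 305--328.

\bibitem{BJK} C.~Borgs, J.~J\k{e}drzejewski and R.~Koteck\'y, The staggered charge-order phase of the extended Hubbard model in the atomic limit, \emph{J. Phys. A} 29 (1996), 733.

\bibitem{BK95} C.~Borgs and R.~Koteck\'y, Surface-induced finite-size effects for first-order phase transitions, \emph{J. Stat. Phys.} 79 (1995), 43--115.

\bibitem{BK} C.~Borgs and R.~Koteck\'y, Low temperature phase diagrams of fermionic lattice systems, \emph{Commun. Math. Phys.} 208 (2000), 575--604.

\bibitem{BKU} C.~Borgs, R.~Koteck\'y and D.~Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, \emph{Commun. Math. Phys.} 181 (1996), 409--446.

\bibitem{DFF} N.~Datta, R.~Fern\'andez and J.~Fr\"ohlich, Low-temperature phase diagrams of quantum lattice systems. I, \emph{J. Stat. Phys.} 84 (1996), 455--534.

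\bibitem{KP} R.~Koteck\'y and D.~Preiss, Cluster expansion for abstract polymer models, \emph{Commun. Math. Phys.} 103 (1986), 491--498.

\bibitem{LF} I.~G. Lang and Y.~A. Firsov, Kinetic theory of semiconductors with low mobility, \emph{Sov. Phys. JETP} 16 (1963), 1301--1312.

\bibitem{MP} N.~Macris and C.-A. Piguet, Charge density wave and quantum fluctuations in a molecular crystal, arXiv:cond-mat/9906008.

\bibitem{M16} T.~Miyao, Long-range charge order in the extended Holstein--Hubbard model, arXiv:1601.00765.

\bibitem{M} T.~Miyao, Stability of charge density waves in electron-phonon systems, arXiv:2303.05667.

\bibitem{PS} S.~A. Pirogov and Ya.~G. Sinai, Phase diagrams of classical lattice systems, \emph{Theor. Math. Phys.} 25 (1975), 1185--1192.

\bibitem{Rens} D.~Rens, Bare oscillator cutoffs, clustering and thermodynamic limits in the Holstein model, arXiv:2612.03342.

\bibitem{Simon} B.~Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, 1979.

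\bibitem{Timar} \'A.~Tim\'ar, Boundary-connectivity via graph theory, arXiv:0711.1713.

\bibitem{U} D.~Ueltschi, Cluster expansions and correlation functions, \emph{Moscow Math. J.} 4 (2004), 511--522.

\bibitem{Z} M.~Zahradn\'ik, An alternate version of Pirogov--Sinai theory, \emph{Commun. Math. Phys.} 93 (1984), 559--581.

\end{thebibliography}

\end{document}
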